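\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Hn}{\mathcal{H}_n}

\title{A Short Count of the Sumsets in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{sumsets} in $\F_2^n$ are the sets of the form $A+A$ with
$A\subseteq\F_2^n$. Alon and Zamir proved that there are
$(1+o(1))(2^n-1)2^{2^{n-1}}$ of them, and that up to a vanishing fraction of
exceptions they are exactly the sets that contain a hyperplane. We give a short,
self-contained proof of both statements by elementary counting. The proof also
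shows that the fraction of exceptions is exponentially small in $2^n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every set $A$ in an Abelian group determines a \emph{sumset}
$A+A=\{a+b \mid a,b\in A\}$. Many different sets may determine the same sumset,
so even in a finite group it is not obvious how many sumsets there are. For groups
of prime order this was investigated by Green and Ruzsa~\cite{GR}, and Alon,
Granville and Ubis~\cite{AGU} treated sums of two different sets.

This note concerns the group $\F_2^n$, whose order we denote by $N=2^n$. Let
\[
\Sn:=\{A+A \mid A\subseteq\F_2^n\},\qquad
\Hn:=\{S\subseteq\F_2^n \mid S\text{ contains a hyperplane}\},
\]
where a \emph{hyperplane} is always a linear subspace of co-dimension $1$.
Sargsyan~\cite{Sar} obtained the estimate $|\Sn|=2^{N/2+o(N)}$, and Chen,
Nadimpalli, Randolph, Servedio and Zamir~\cite{CNRSZ} reduced the error in the
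exponent to $O(n^2)$. Alon and Zamir~\cite{AZ} then determined both the
asymptotics and the typical structure:
\[
|\Sn|=(1+o(1))(2^n-1)2^{N/2}
\qquad\text{and}\qquad
|\Sn\,\Delta\,\Hn|=o(|\Sn|).
\]
We prove their two theorems in the following stronger form.

\begin{theorem}\label{thm:count}
$|\Sn|=(2^n-1)2^{N/2}+O(2^{0.47N})$.
\end{theorem}

\begin{theorem}\label{thm:structure}
$|\Sn\,\Delta\,\Hn|=O(2^{0.47N})$.
\end{theorem}

The difficulty lies in bounding $|\Sn\setminus\Hn|$. In~\cite{AZ} this is done by
choosing a basis of $\F_2^n$ outside $A+A$, which turns $A$ into an independent
set of the hypercube graph. The argument starts from the Korshunov--Sapozhenko
enumeration of these independent sets~\cite{KS}, and amplifies it to a tail bound
using Pajor's shattering lemma and the Harris--Kleitman inequality. When no such
basis exists, a separate theorem on unions of sumsets is applied. The resulting
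bound has the form $2^{N/2-o(N)}$.

None of these tools is needed here. We may assume that the complement of $A+A$ is
dense, as there are few sparse sets. Instead of a basis, we pick in this
complement an affine subspace of dimension $7$. This confines $A$ to one of a
small number of sets $C$ of size exactly $N/2$. The vectors $v$ for which $C$ and
$C+v$ have a small intersection form a sum-free set. If this set covers the
complement of $A+A$, then either $A+A$ contains a hyperplane or there are few
choices for $A+A$. If it does not, then there are few choices for $A$.

Covering the sets to be counted by a few ``containers'' is an idea that goes back
to Kleitman and Winston~\cite{KW}, and a version of it is used for sumsets
in~\cite{GR}. The closest relatives of our argument are the enumerations of
sum-free sets in groups of even order~\cite{Alon,LLS,Sap,ABMS}. The two lemmas of
Section~\ref{sec:tools} are classical, and the easy lower bound of
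Section~\ref{sec:lower} is that of~\cite{AZ}; we prove all of them in full. Our
contribution is the argument of Section~\ref{sec:upper}.

\section{Notation}\label{sec:notation}

Throughout, $n$ is sufficiently large. We abbreviate $\F_2^n\setminus A$ to $A^c$
and $A+\{v\}$ to $A+v$. A set $K$ is \emph{sum-free} if $(K+K)\cap K=\emptyset$.

For $v\neq0$, a \emph{$v$-pair} is a set of the form $\{x,x+v\}$. Distinct
$v$-pairs are disjoint, and $v\notin A+A$ precisely when $A$ contains no $v$-pair.
A set $C$ contains $m=\frac12|C\cap(C+v)|$ of these pairs, and hence
\begin{equation}\label{eq:pairs}
\bigl|\{A\subseteq C \mid v\notin A+A\}\bigr|=3^m\,2^{|C|-2m}=2^{|C|}(3/4)^m .
\end{equation}
The only fact that we use without proof is the usual entropy bound on binomial
sums, in the form
\begin{equation}\label{eq:entropy}
\sum_{i\le N/10}\binom Ni\le\bigl(0.1^{-0.1}\cdot0.9^{-0.9}\bigr)^N<2^{0.469N}.
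\end{equation}

\section{Lower Bound}\label{sec:lower}

We begin by counting the members of $\Hn$ and checking that nearly all of them are
sumsets.

\begin{proposition}[\cite{AZ}]\label{prop:lower}
$|\Hn|=(N-1)2^{N/2}+O(N^2\,2^{N/4})$ and $|\Hn\setminus\Sn|\le N^2\,3^{N/4}$.
\end{proposition}

\begin{proof}
Each of the $N-1$ hyperplanes lies in $2^{N/2}$ sets, and the union of two
distinct hyperplanes lies in $2^{N/4}$ sets. The first estimate follows by
inclusion--exclusion.

For the second, write $S\in\Hn$ as $H\cup B$, where $H$ is a hyperplane and
$B\subseteq H^c$. The sumset of $B\cup\{0\}$ is $\{0\}\cup B\cup(B+B)$, and
$B+B\subseteq H$. So $S$ is a sumset unless some nonzero $v\in H$ is missing from
$B+B$. There are fewer than $N^2$ choices for $H$ and $v$. For each of them $H^c$
is a union of $N/4$ $v$-pairs, so~\eqref{eq:pairs} leaves $3^{N/4}$ choices
for~$B$.
\end{proof}

\section{Structural Tools for the Upper Bound}\label{sec:tools}

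\subsection{Affine Subspaces in Dense Sets}

The first tool is Szemer\'edi's cube lemma~\cite{Sze}, stated for $\F_2^n$.

\begin{lemma}\label{lem:cube}
Fix $\delta>0$ and an integer $k\ge0$. For large $n$, every $D\subseteq\F_2^n$
with $|D|\ge\delta N$ contains an affine subspace of dimension $k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. There are
$|D|(|D|-1)\ge\delta^2N^2/2$ ordered pairs of distinct elements of $D$, so at
least $\delta^2N/2$ of them have the same sum $u\ne0$. That is,
$|D\cap(D+u)|\ge\delta^2N/2$. The set $D\cap(D+u)$ is a union of $u$-pairs, so it
is the preimage of a set of density at least $\delta^2/2$ in
$\F_2^n/\{0,u\}\cong\F_2^{n-1}$. By induction the latter set contains an affine
subspace of dimension $k-1$, whose preimage has dimension $k$ and lies in $D$.
\end{proof}

\subsection{Large Sum-Free Sets}

The second tool is a weak form of a theorem of Davydov and Tombak~\cite{DT}. We
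prove it by Freiman's argument for sets of doubling less than $3/2$~\cite{Fre}.

\begin{lemma}\label{lem:sumfree}
A sum-free set $K\subseteq\F_2^n$ with $|K|>2N/5$ is disjoint from some
hyperplane.
\end{lemma}

\begin{proof}
The set $H:=K+K$ is disjoint from $K$, so $|H|\le N-|K|<\frac32|K|$. If $x=a+b$
with $a,b\in K$, then $K+a$ and $K+b$ both lie in $H$, and therefore
\[
|K\cap(K+x)|=|(K+a)\cap(K+b)|\ge2|K|-|H|>\tfrac12|K|.
\]
It follows that for all $x,y\in H$ the sets $K+x$ and $K+y$ intersect, which means
that $x+y\in H$. Thus $H$ is a subspace. As $N/4<|K|\le|H|<N$, it is a hyperplane.
\end{proof}

\section{Upper Bound}\label{sec:upper}

It remains to count the sumsets that contain no hyperplane.

\begin{theorem}\label{thm:upper}
For large $n$, $|\Sn\setminus\Hn|\le2^{0.47N}$.
\end{theorem}

\begin{proof}
Let $S=A+A\notin\Hn$ and put $D:=S^c$, so that $D$ meets every hyperplane.
By~\eqref{eq:entropy}, at most $1+2^{0.469N}$ sets $S$ are empty or have
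$|D|\le N/10$, and we set these aside. Now $0\in S$ and $|D|>N/10$. By
Lemma~\ref{lem:cube}, $D$ contains a coset $w+W$ of a subspace $W$ of dimension
$7$, and $w\notin W$ because $0\notin D$.

Translation by $w$ matches the $N/128$ cosets of $W$ into $N/256$ couples
$\{X,X+w\}$. Since $X+(X+w)=w+W\subseteq D$, the set $A$ cannot meet both members
of a couple. Hence $A$ lies in a set $C$ of size $N/2$ that consists of one coset
from each couple. Such a set is specified by $w$, a basis of $W$, and $N/256$
binary choices, so there are at most $N^8\,2^{N/256}$ possibilities for $C$.

Fix $C$, and define
\[
K:=\bigl\{v\in\F_2^n \;\bigm|\; |C\cap(C+v)|<N/6\bigr\}.
\]
This set is sum-free. Indeed, if $u$, $v$ and $u+v$ were all in $K$, then any two
of $C$, $C+u$, $C+v$ would share fewer than $N/6$ points, and the union of the
three would have more than $3\cdot\frac N2-3\cdot\frac N6=N$ points. We count the
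sets $S$ that give rise to $C$ in two cases.

\medskip
\noindent\emph{Case 1: $D\subseteq K$.} Then $K$ meets every hyperplane, so
$|K|\le2N/5$ by Lemma~\ref{lem:sumfree}. There are at most $2^{2N/5}$ choices for
$D$, and $D$ determines $S$.

\medskip
\noindent\emph{Case 2: there is some $v\in D\setminus K$.} Then $v\ne0$, the set
$C$ contains at least $N/12$ $v$-pairs, and $v\notin A+A$. By~\eqref{eq:pairs}
there are at most $N\cdot2^{N/2}(3/4)^{N/12}$ choices for $v$ and $A$, and $A$
determines $S$.

\medskip
Summing over $C$ gives
\[
|\Sn\setminus\Hn|\le1+2^{0.469N}
+N^8\,2^{N/256}\Bigl(2^{2N/5}+N\,2^{N/2}(3/4)^{N/12}\Bigr).
\]
Since $\frac1{256}+\frac12-\frac1{12}\log_2\frac43<0.4694$, this is at most
$2^{0.47N}$ for large $n$.
\end{proof}

As $3^{N/4}<2^{0.4N}$, Theorem~\ref{thm:upper} and the second estimate of
Proposition~\ref{prop:lower} give Theorem~\ref{thm:structure}. The first estimate
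of the proposition then gives Theorem~\ref{thm:count}.

\begin{remark}\label{rem:tight}
The constant $0.47$ in Theorem~\ref{thm:upper} cannot be replaced by one smaller
than $\frac14\log_23=0.396\ldots$. Fix a hyperplane $H$ and a nonzero $v\in H$,
and consider the $3^{N/4}$ sets $B\subseteq H^c$ that contain no $v$-pair. The
sumset $S$ of $B\cup\{0\}$ satisfies $S\setminus H=B$, so these sumsets are
distinct. None of them contains $H$, since $v\notin S$. If $S$ contains another
hyperplane $H'$, then $B=H'\setminus H$, because $|B|\le N/4=|H'\setminus H|$.
Therefore $|\Sn\setminus\Hn|\ge3^{N/4}-N$.
\end{remark}

\section{Concluding Remarks and Open Problems}\label{sec:remarks}

The proof of Theorem~\ref{thm:upper} never uses that $D$ is the entire complement
of $A+A$, except to recover $S$ from $D$ or from $A$. It therefore applies also to
a sum-free set $D$, with $A=D$, and shows that at most $2^{0.47N}$ sum-free sets
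meet every hyperplane. The other sum-free sets are the complements of the members
of $\Hn$. So $\F_2^n$ has $(2^n-1)2^{N/2}+O(2^{0.47N})$ sum-free subsets. This
recovers, for this group, the asymptotic formula of Lev, \L uczak and
Schoen~\cite{LLS} and of Sapozhenko~\cite{Sap}, and gives a common explanation for
the two counts.

Our constants were chosen for convenience, and we expect the construction in
Remark~\ref{rem:tight} to give the correct exponent for $|\Sn\setminus\Hn|$. It
would also be interesting to know whether an equally short argument handles the
sumsets in $\F_p^n$ for odd $p$, a problem raised in~\cite{AZ}.

\end{document}
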